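\documentclass[12pt]{article}
\usepackage{amsthm,amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{stabilizertheorem}{Stabilizer Theorem}
\newtheorem*{keyagain}{Lemma \ref{lem:key}}
\newtheorem*{denseagain}{Theorem \ref{thm:dense}}
\newtheorem*{generalagain}{Theorem \ref{thm:general}}
\newtheoremstyle{parens}{\topsep}{\topsep}{\itshape}{}{}{}{ }{\thmnumber{(#2)}}
\theoremstyle{parens}
\newtheorem{claim}{}[theorem]
\renewcommand{\theclaim}{\arabic{claim}}

\newcommand{\del}{\backslash}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\defn}[1]{\textbf{#1}}
\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\AG}{AG}
\DeclareMathOperator{\Hom}{Hom}

\title{Excluded minors and projective planes}
\author{Claude}
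\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for all but finitely many finite fields $\F$, no excluded minor for the class of $\F$-representable matroids has a $\PG(2,\F)$-minor. This establishes a conjecture of Geelen, Gerards, and Whittle for all sufficiently large fields. More generally, there is an $\varepsilon>0$ such that, when the order $q$ of $\F$ is large, every simple rank-$3$ minor of an excluded minor has fewer than $(1-\varepsilon)q^2$ elements.
\end{abstract}

\section{Introduction}

We call a matroid an \defn{excluded minor for} a field $\F$ if it is not $\F$-representable but all of its proper minors are. Our main result is the following.

\begin{theorem}\label{thm:main}
For all but finitely many finite fields $\F$, no excluded minor for $\F$ has a $\PG(2,\F)$-minor.
\end{theorem}

It is a special case of the next theorem, which also rules out the affine plane $\AG(2,\F)$. Throughout the paper, $\F$ is a finite field of order $q$ and characteristic $p$.

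\begin{theorem}\label{thm:general}
There are constants $\varepsilon>0$ and $q_0$ such that, if $q\ge q_0$, then no excluded minor for $\F$ has a simple rank-$3$ minor with at least $(1-\varepsilon)q^2$ elements.
\end{theorem}

In their work on Rota's Conjecture, Geelen, Gerards, and Whittle showed that an excluded minor for $\F$ has no $\PG(k,\F)$-minor when $k$ is large enough in terms of $q$. They expected that a plane would suffice.

\begin{conjecture}[Geelen, Gerards, Whittle, \cite{GGW}]\label{conj}
If $\F$ is a finite field, then no excluded minor for $\F$ has a $\PG(2,\F)$-minor.
\end{conjecture}

For $q\le 4$ this can be read off from the lists of excluded minors (see \cite{GGK,Oxley}). Geelen and Kapadia \cite{GK} proved, for every $\F$, that the plane cannot occur as a restriction. Their proof depends on the modularity of that restriction, which has no counterpart for minors. Theorem~\ref{thm:main} leaves Conjecture~\ref{conj} open for the finitely many fields with $5\le q<q_0$. We have not estimated $q_0$.

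Geelen and Whittle \cite{GW} proved that $\PG(2,\F)$ is a stabilizer. We need this for parts of the plane. We call a simple rank-$3$ matroid with more than $2q+2$ elements an \defn{anchor} if it is a uniquely $\F$-representable stabilizer for $\F$.

\begin{theorem}\label{thm:dense}
For each $\alpha>0$ and all sufficiently large $q$, every simple rank-$3$ $\F$-representable matroid with at least $\alpha q^2$ elements is an anchor.
\end{theorem}

Most of the work goes into the following lemma, whose proof takes up Sections~\ref{sec:counting} to~\ref{sec:key}.

\begin{lemma}\label{lem:key}
There is an $\varepsilon>0$ such that the following holds for all sufficiently large $q$. Let $P$ be an $\F$-representable matroid with a simple rank-$3$ minor $N$ such that $|E(N)|\ge(1-\varepsilon)q^2$ and $E(N)$ is independent in $P$. Then, for some $e\in E(N)$, the matroid $P/e$ has an anchor as a minor, and this anchor has at most one element outside $E(N)$.
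\end{lemma}

To prove the lemma, we undo one of the contractions that produce $N$. This lifts $N$ to a set of about $q^2$ points in $\PG(3,\F)$, and we project that set from one of its own points. If some such projection is dense, then Theorem~\ref{thm:dense} applies. When $q$ is not prime, all of them can be sparse. We show that the lift is then built from sublines over a subfield $\K$. If $|\K|\le q^{1/3}$, then one of the sparse projections gives an anchor anyway. If $|\K|=q^{1/2}$, then we undo two contractions and recover almost a whole plane.

In the last section we derive Theorem~\ref{thm:general}. There we compare an excluded minor with a representable matroid on the same ground set, following \cite{GGK,GGW}, and we remove elements relative to a fixed basis, following \cite{BCOSW}.

\section{Definitions}

We use the matroid terminology of Oxley \cite{Oxley}. Two representations are \defn{equivalent} if they differ by row operations and column scaling. An $\F$-representable matroid is \defn{uniquely representable} if any two of its $\F$-representations are equivalent after an automorphism of $\F$ is applied to one of them. A minor $N$ \defn{stabilizes} $M$ if representations of $M$ that induce equivalent representations of $N$ are equivalent. A $3$-connected matroid is a \defn{stabilizer} for $\F$ if it stabilizes each $3$-connected $\F$-representable matroid of which it is a minor.

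We identify a simple represented matroid with a set of points in a projective space, and we use the same letter for a point and a vector representing it. A \defn{secant} of a set is a line containing at least two of its points. If $R\subseteq\PG(2,\F)$ and $|R|>2q+2$, then $R$ is $3$-connected and every point of the plane is on at least two secants of $R$.

A function $f$ on $R\subseteq\PG(2,\F)$ takes values in $\F$ and satisfies $f(\lambda v)=\lambda f(v)$. It is \defn{linear on} $Z\subseteq R$ if it agrees on $Z$ with a linear form. We write $Z_f=\{(v,f(v)):v\in Z\}\subseteq\PG(3,\F)$. Thus $f$ is linear on $Z$ if and only if $Z_f$ does not span the point $(0,1)$.

For a subfield $\K$ of $\F$, a \defn{$\K$-subline} is the set of points represented in $\K v+\K w$, where $v$ and $w$ are $\F$-independent. Three distinct collinear points are on exactly one $\K$-subline. If a $\K$-subline and a $\K'$-subline share three points, then they meet in a $(\K\cap\K')$-subline.

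Asymptotic statements refer to an arbitrary sequence of examples with $q\to\infty$, and we pass to subsequences freely. Since the sequence is arbitrary, the error terms are uniform, so a lemma can be applied to all members of a family at once. \defn{Almost all} means a proportion $1-o(1)$, and \defn{almost surely} means with probability $1-o(1)$. Random choices are uniform. A distribution is \defn{nearly uniform} if its total variation distance from the uniform one is $o(1)$.

We often use the following fact without comment. If $(v,w)$ is a random pair of distinct points of a set $Y$, and $z\neq v$ is a random point of $Y$ on the line $vw$, then $(v,z)$ is again a uniformly distributed pair. The same holds for non-collinear triples and the planes they span.

\section{Counting} \label{sec:counting}

In this section we collect three moment estimates. Collinear triples are ordered and consist of distinct points.

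\begin{lemma}\label{lem:triples}
A set $S$ of $n$ points in $\PG(3,\F)$ with at most $k$ on any plane has at most $2(n^3/q^2+knq)$ collinear triples.
\end{lemma}

\begin{proof}
Let $t$ be the number of collinear triples. For a random linear form $\xi$, put $D=|S\cap\ker\xi|-n/q$. The events $\xi(v)=0$ are independent for linearly independent points $v$. Hence $\mathbb{E}D^2\le n/q$ and $\mathbb{E}D^3\ge t(q^{-2}-q^{-3})$. Since $D\le k$ whenever $\xi\ne0$, we also have $\mathbb{E}D^3\le n^3q^{-4}+kn/q$.
\end{proof}

\begin{lemma}\label{lem:planes}
Let $S$ be a set of $n=mq$ points in $\PG(3,\F)$, where $m\to\infty$, that has $o(n^3/q)$ collinear triples. Then a random triple of points of $S$ almost surely spans a plane with $(1+o(1))m$ points of $S$, and this plane is nearly uniform.
\end{lemma}

\begin{proof}
By the bound on $\mathbb{E}D^2$ above, almost all planes have $(1+o(1))m$ points of $S$. These planes contain $(1+o(1))n^3$ triples, counted with multiplicity. Collinear triples contribute $o(n^3)$ to this count, and every other triple is counted at most once.
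\end{proof}

\begin{lemma}\label{lem:spread}
Let $\cT$ be a set of collinear triples in $\PG(2,\F)$ with $|\cT|/q^4\to\infty$. For almost all points $z$, joining $z$ to the points of a random member of $\cT$ gives a nearly uniform triple of lines through $z$.
\end{lemma}

\begin{proof}
Fix three points of $\PG(1,\F)$. Each triple in $\cT$ is their image under $q-1$ members of $\Hom(\F^2,\F^3)$. Let $\mu$ be the uniform measure on all of these maps. Its support has density $\delta$ with $\delta q\to\infty$, and $\sum_\chi|\hat\mu(\chi)|^2=1/\delta$, where the sum is over additive characters. A non-trivial character is trivial on $\Hom(\F^2,\F z)$ for at most $q+1$ points $z$. So the sum of $|\hat\mu(\chi)|^2$ over the non-trivial characters of $\Hom(\F^2,\F^3/\F z)$ has average at most $1/(\delta q)$. For almost all $z$, the image of $\mu$ in this group is therefore nearly uniform.
\end{proof}

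\section{Sublines} \label{sec:sublines}

We say that a set $Y$ of points has \defn{type $\K$} if $|\K|\to\infty$ and almost all pairs $v,w\in Y$ lie on a $\K$-subline $\Gamma(v,w)$ that differs from $Y\cap vw$ in $o(|\K|)$ points. This subline is determined by the line $vw$.

The next lemma is an approximate form of theorems of Blokhuis \cite{Blokhuis}, Sz\H{o}nyi \cite{Szonyi}, and Sziklai \cite{Sziklai} on small blocking sets; see also \cite{Sziklai2}. Those theorems concern sets that meet every line, and the stability theorem of Sz\H{o}nyi and Weiner \cite{SW} allows too few missed lines for our purposes. The proof uses their polynomial method, together with the classical way of bounding the number of invariant lines of a vector field by an inflection curve (see \cite{AGL}).

\begin{lemma}\label{lem:type}
Let $Y$ be a set of $(1+o(1))q$ points in $\PG(2,\F)$ such that $\sum_L|L\cap Y|=o(q^2)$, where the sum is over the secants of $Y$. Then $Y$ has type $\K$ for some subfield $\K$ of $\F$.
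\end{lemma}

The sum equals $\sum_{v\ne w}1/(|Y\cap vw|-1)$. So the hypothesis says that $|Y\cap vw|\to\infty$ for almost all pairs.

\begin{proof}
Counting incidences shows that almost all lines meet $Y$ in exactly one point. We dualize, so that $Y$ is a set of lines covering almost all points. By averaging, we can choose affine coordinates in which $O(1)$ members of $Y$ are vertical or at infinity and $O(q)$ pairs are parallel. We set aside the former, and write the remaining lines as $y=mx+w$.

Some non-zero polynomial of degree $o(q)$ vanishes at all uncovered affine points. Its product with the equations of the lines vanishes on $\F^2$, so it equals $(y^q-y)a-(x^q-x)b$ for polynomials $a,b$ of degree $o(q)$. Divide $a$ and $b$ by their greatest common divisor, and set aside the $o(q)$ lines that divide it. We obtain coprime $a,b$ of degree at most $d=o(q)$, and a set $Y'$ of almost all the lines, each of which divides
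\[ G=(y^q-y)a-(x^q-x)b. \]

We now regard $m$ as a variable and put $w=y-mx$, so that $\F[x,y,m]=\F[x,m,w]$. Let $\Phi=b-ma$. On a line with slope and intercept in $\F$ we have $G=-(x^q-x)\Phi$. So $\Phi$ vanishes identically in $x$ when $(m,w)$ is a line of $Y'$.

Suppose that $\Phi\in\F[m,w]$. If it has total degree $k$ in $m$ and $w$, then it has degree $k$ in $m$ as a polynomial in $x,y,m$. So $k\le1$, the lines of $Y'$ belong to one pencil, and $Y$ has type $\F$.

We may therefore assume that $\Phi\notin\F[m,w]$. Then $a\ne0$ and $\Phi$ is irreducible. Let $\nu$ be the largest power of $p$ for which $\Phi\in\F[x^\nu,m,w]$; note that $\nu\le d$. Let $\Theta$ be the derivative of $\Phi$ with respect to $x^\nu$ in this ring. It is non-zero and has smaller degree in $x$ than $\Phi$, so it is not divisible by $\Phi$.

\begin{claim}\label{c:nu}
$\nu\to\infty$.
\end{claim}

As a polynomial in $x,y,m$, we can obtain $\Theta$ as the coefficient of $s^\nu$ in $\Phi(x+s,y+ms,m)$. So $a^{\nu+1}\Theta(x,y,b/a)$ is a polynomial of degree at most $(\nu+2)d$. It is non-zero by Gauss's Lemma, and it vanishes on every line of $Y'$. Hence $(\nu+2)d\ge|Y'|$, which proves (\ref{c:nu}).

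\begin{claim}\label{c:form}
$\Phi=\alpha+\beta m+\gamma w$ for some $\alpha,\beta,\gamma\in\F[x^\nu,y^\nu]$.
\end{claim}

Since $w^\nu=y^\nu-m^\nu x^\nu$, we can write $\Phi=\sum_{j<\nu}\phi_jw^j$ with $\phi_j\in\F[x^\nu,y^\nu,m]$. The powers $1,x,\dots,x^{\nu-1}$ are independent over $\F[x^\nu,y^\nu]$, so the leading terms in $m$ of the summands do not cancel. Each summand therefore has degree at most one in $m$. This proves (\ref{c:form}).
\medskip

Thus $b=\alpha+\gamma y$ and $a=\gamma x-\beta$, and $\alpha,\beta,\gamma$ have degree at most $d$. Let $Q=(\alpha,\beta,\gamma)$, and let $Q_1,Q_2$ be its derivatives with respect to $x^\nu$ and $y^\nu$. We have $\Theta=(Q_1+m^\nu Q_2)\cdot(1,m,w)$. As $\Theta$ is not a multiple of $\Phi$ over $\F(x,y)$, some coordinate $\Delta$ of $Q\times Q_1$ or $Q\times Q_2$ is non-zero. Its degree is at most $2d$.

Let $z\in\F^2$ lie on $\mu(z)$ lines of $Y'$. Move the origin to $z$. This preserves the form of $G$, and changes $Q$ by a constant invertible matrix. Since $xb-ya=x\alpha+y\beta$, we have
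\[ G=x\alpha+y\beta+(\text{terms of degree at least }q). \]
The polynomials $\alpha$ and $\beta$ are not both zero, as $\Phi$ is irreducible and is not in $\F[m,w]$. Let $k(z)\nu$ be the least degree of a term in either of them. Then $G$ has multiplicity $k(z)\nu+1$ at $z$, and $\Delta$ has multiplicity at least $(k(z)-1)\nu$.

Let $H$ be the quotient of $G$ by the lines of $Y'$. It has degree $o(q)$, and multiplicity $k(z)\nu+1-\mu(z)$ at $z$. For each line $\ell\in Y'$ that does not divide $\Delta H$, we have
\[ \sum_{z\in\ell,\ k(z)\ge2}(\mu(z)-1)\le2\deg\Delta,\qquad \sum_{z\in\ell,\ k(z)=1}(\nu+1-\mu(z))\le\deg H. \]
Both bounds are $o(q)$, whereas $\sum_{z\in\ell}(\mu(z)-1)=(1-o(1))q$ for almost all $\ell$. So almost all pairs of lines meet at a point $z$ with $k(z)=1$ and $\mu(z)=(1-o(1))\nu$.

At such a point, the tangent cone of $G$ is a combination of $x^{\nu+1}$, $x^\nu y$, $xy^\nu$, and $y^{\nu+1}$. A linear change of coordinates preserves this property. If we send three of the lines to $x=0$, $y=0$, and $x=y$, then the cone becomes a multiple of $x^\nu y-xy^\nu$. So the lines of $Y'$ through $z$ belong to a subline over $\K=\{t\in\F:t^\nu=t\}$. There are $(1-o(1))\nu$ of them, so $|\K|=\nu$.

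Finally, there are $(1+o(1))q^2/\nu^2$ such points $z$, and each line of $Y\setminus Y'$ contains $O(q/\nu)$ of them. So almost all of them are on $o(\nu)$ lines of $Y\setminus Y'$.
\end{proof}

Suppose that almost all pairs $v,w$ of a set $Y$ are assigned a $\K$-subline $\Gamma(v,w)$ through them. We call a non-collinear triple \defn{coherent} if some point of its plane, not on a side of the triangle, projects from each vertex into the subline on the opposite side. Scale the vertices so that this point is $u+v+w$. The three sublines are then given by $\K u+\K v$, $\K u+\K w$, and $\K v+\K w$.

If almost all triples are coherent, we can fix a suitable $u$ and scale almost every $v$ so that $\Gamma(u,v)$ is given by $\K u+\K v$. Then $\Gamma(v,w)$ is given by $\K v+\K w$ for almost all pairs. We call representatives with this last property \defn{coherent} as well.

\begin{lemma}\label{lem:linear}
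Let $Y$ be a set of type $\K$ with coherent representatives. There is a $\K$-subspace $U$ of size $(1+o(1))|\K||Y|$ that contains almost all of the representatives. Moreover, $U\cap(\F v+\F w)=\K v+\K w$ for almost all pairs $v,w\in Y$.
\end{lemma}

\begin{proof}
Let $A=\bigcup_{v\in Y}\K^*v$. For a random pair $v,w$ and a random point $z$ of $\Gamma(v,w)$, almost surely $z\in Y$ and $\K v+\K z$ gives the same subline as $\K v+\K w$. Then these two subspaces are equal. It follows that $a+a'\in A$ for almost all $a,a'\in A$.

For some $\eta=o(1)$, the set $H=\{x:|A\,\triangle\,(A+x)|\le\eta|A|\}$ therefore contains almost all of $A$. Each $x\in H+H$ has $|A\cap(A+x)|\ge(1-\eta)|A|$, so $|H+H|\le|A|/(1-\eta)<\frac32|H|$. By Kneser's Theorem (see \cite{TV}), $U=H+H$ is a subgroup. It is invariant under $\K^*$, so it is a $\K$-subspace.

For random $v,w\in U$, a random vector of $U\cap(\F v+\F w)$ outside $\F v$ is almost surely in $A$. If this intersection had dimension at least three with probability $\Omega(1)$, then a proportion $\Omega(1)$ of the pairs would lie on secants with $\Omega(|\K|^2)$ points. This is impossible for a set of type $\K$.
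\end{proof}

\section{Stabilizers} \label{sec:stabilizers}

In this section we show that sets of $\Omega(q^{5/3})$ points in the plane are stabilizers. Kingan and Kingan \cite{Kingan} announced that $2q$ points suffice. We have not found a published proof, so we prove what we need, using the following theorem of Whittle \cite{Whittle}.

\begin{stabilizertheorem}
A $3$-connected $\F$-representable matroid $N$ is a stabilizer for $\F$ if it stabilizes every $3$-connected $\F$-representable matroid $M$ such that
\begin{enumerate}[(i)]
\item $M\del x=N$, or
\item $M/y=N$, or
\item $M\del x/y=N$, where $M\del x$ and $M/y$ are $3$-connected.
\end{enumerate}
\end{stabilizertheorem}

We begin with a lemma about lifts.

\begin{lemma}\label{lem:lift}
Let $q$ be large, let $R\subseteq\PG(2,\F)$ have at least $5q^{3/2}$ points, and let $z$ be a point not in $R$. Let $f$ be a function on $R$.
\begin{enumerate}[(i)]
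\item If $f$ is linear on $R\cap L$ for each line $L$ that avoids $z$, then $f$ is linear on $R$.
\item If $f$ is not linear on $R$, then each vector $(z,\alpha)$ is spanned by $Z_f$ for some $Z\subseteq R$ on which $f$ is linear.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $u\in R$, and consider the lines through $u$, other than $uz$, that have at least $2\sqrt q$ further points of $R$. These further points form a set $R'$ of size at least $\frac52q^{3/2}$. By considering the lines through one point of $R'$, we find a line $L$ that avoids $u$ and $z$ and has at least $2\sqrt q$ points of $R'$. Subtracting a linear form, we may assume that $f$ is zero on $u$ and on $R\cap L$. It is then zero on the lines joining $u$ to $R'\cap L$, so it has at least $4q$ zeros. Any other point $v\in R$ is collinear with two of these zeros on a line other than $vz$, so $f(v)=0$. This proves (i).

Suppose that (ii) fails for $x=(z,\alpha)$, and let $y=(0,1)$. Projection from $x$ is then injective on $R_f$, and its image $R_1$ does not contain the image of $y$. So in suitable coordinates $R_f$ is the graph of a function $g$ on $R_1$. If a plane through $x$ avoids $y$, then its points in $R_f$ do not span $x$. That is, $g$ is linear on each line that avoids the image of $y$. By (i), $R_f$ has rank three, so $f$ is linear, a contradiction.
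\end{proof}

The next lemma deals with coextensions.

\begin{lemma}\label{lem:coext}
Let $R\subseteq\PG(2,\F)$ have $\Omega(q^{5/3})$ points. Let $f$ and $g$ be non-linear functions on $R$ that are linear on the same subsets. If $q$ is large, then $g-\gamma f$ is linear for some $\gamma\in\F$.
\end{lemma}

\begin{proof}
Suppose not, and write $|R|=mq$. Let $T=\{(v,f(v),g(v)):v\in R\}\subseteq\PG(4,\F)$, and let $y=(0,1,0)$ and $y'=(0,0,1)$. We identify the points of $R$, $R_f$, and $T$. A subset of $T$ that spans one of $y,y'$ spans both, since otherwise exactly one of $f,g$ is linear on it.

\setcounter{claim}{0}
\begin{claim}\label{c:plane}
Each plane contains at most $2q+2$ points of $R_f$.
\end{claim}

Planes through $(0,1)$ contain at most $q+1$. So if the claim fails, we may subtract linear forms and assume that $f$ and $g$ have the same set $Z$ of zeros, where $|Z|>2q+2$. For distinct $v,w\in R\setminus Z$, the point $f(w)v-f(v)w$ is on a secant of $Z$ other than $vw$. This gives a linear relation among $v$, $w$, and two points of $Z$, which is their only relation and which $f$ satisfies. So $g$ satisfies it too, and $f(w)g(v)=f(v)g(w)$. Thus $g$ is a multiple of $f$, a contradiction.

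\begin{claim}\label{c:span}
Every set of at least $5q^{3/2}$ points of $T$ spans $\F^5$.
\end{claim}

Such a set $T_0$ is not collinear in $R$. So if it does not span $\F^5$, then it spans neither $y$ nor $y'$, and some $g-\gamma f$ agrees with a linear form $\ell$ on $T_0$. By (\ref{c:plane}), $f$ is not linear on $T_0$. By Lemma~\ref{lem:lift}(ii), each other point $v$ of $R_f$ is spanned by a set $Z\subseteq T_0$ on which $f$ is linear. Then $f$ and $g$ are both linear on $Z\cup\{v\}$, so $g(v)-\gamma f(v)=\ell(v)$. This contradiction proves (\ref{c:span}).
\medskip

By (\ref{c:plane}) and Lemma~\ref{lem:triples}, $R_f$ has $O(mq^3)$ collinear triples, so Lemma~\ref{lem:planes} applies to it. Three points that are not collinear in $R$ have the same closure in $T$ as in $R_f$.

For a random triple $e,v,w$, let $z$ be a random point of $T$ in their plane, and let $z^e$ be its projection from $e$ onto $vw$. Each collinear triple of $R_f$ is in $q+1$ planes. So, apart from $o(1)$ of the choices of $e,v,w$, two independent choices of $z$ give the same $z^e$ with average probability $O(q/m^2+1/m)=O(q^{-1/3})$. The Cauchy--Schwarz inequality gives the following.

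\begin{claim}\label{c:wide}
For almost all $e,v,w$, any given set of at most $q^{0.3}$ points contains $z^e$ with probability $o(1)$.
\end{claim}

For $e,e'\in T$, let $Y_{ee'}$ be the projection from the line $ee'$ of the points of $T$ that are not collinear with $e$ and $e'$ in $R$. Its points correspond to distinct planes of $\PG(3,\F)$ through $e$ and $e'$ that avoid $(0,1)$, so there are at most $q$ of them. For almost all $e,e'$, the line $ee'$ has $o(m)$ points of $R_f$, and almost all points are in such planes with $(1+o(1))m$ points. Then $|Y_{ee'}|=(1-o(1))q$, and the image of a random point of $T$ is nearly uniform in $Y_{ee'}$.

By (\ref{c:wide}), almost all pairs in $Y_{ee'}$ are on secants with more than $q^{0.3}$ points. So, by Lemma~\ref{lem:type}, $Y_{ee'}$ has some type $\K_{ee'}$. By (\ref{c:span}), $\K_{ee'}\ne\F$.

\begin{claim}\label{c:U}
There are $h\in\{2,3\}$, a subfield $\K$ of order $q^{1/h}$, and a $\K$-subspace $U$ of $\F^5$ of dimension at most $h+3$, such that almost all points of $T$ are represented in $U$.
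\end{claim}

Pulling back the sublines of $Y_{ee'}$ gives a subline $\Gamma_{ee'}(v,w)$ on the line $vw$, for almost all $v,w\in T$. It almost surely contains $z^e$, since $z$ and $z^e$ have the same image and the pair $(v,z)$ is nearly uniform. So, by (\ref{c:wide}), $\Gamma_{ee'}(v,w)$ and $\Gamma_{ee''}(v,w)$ almost surely share more than $q^{0.3}$ points. Their two fields then meet in more than $q^{1/4}$ elements. As both are proper subfields, they are equal and have order $q^{1/2}$ or $q^{1/3}$, and the two sublines coincide.

Changing $e'$ and then $e$, we see that there is a single field $\K$, and a single subline $\Gamma(v,w)$ for almost every pair, that agree with almost all choices of $e,e'$. A random triple of $T$ is almost surely coherent, as is shown by a random point of $T$ in its plane. So $T$ has coherent representatives.

For almost all $e,e'$, these project to coherent representatives of $Y_{ee'}$. Indeed, once a suitable $w$ is fixed, the image of almost every vector $v$ is determined up to $\K^*$ by the corresponding point of $Y_{ee'}$ and its subline with the image of $w$. Lemma~\ref{lem:linear} gives a $\K$-subspace of dimension $h+1$ in the quotient. Let $U_{ee'}$ be its preimage in $\F^5$. For almost all $e_1,e_2,e_3,e_4$, the space $U_{e_3e_4}$ meets $\F e_1+\F e_2$ in dimension two. So $U=U_{e_1e_2}\cap U_{e_3e_4}$ has dimension at most $(h+1)+2$. This proves (\ref{c:U}).
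\medskip

Let $\sigma=|\K|$, and let $T_0$ be the set of points of $T$ that are represented in $U$. A $\K$-space of dimension $h+2$ represents $O(\sigma^{h+1})=o(|R|)$ points. So $U$ has dimension $h+3$, and its projection to $\F^3$ is injective. Let $\omega_1,\dots,\omega_h$ be a basis of $\F$ over $\K$. By (\ref{c:span}), we can write $y=\sum_i\omega_iu_i$ with $u_i\in U$. For any such expression, let $V$ be the $\K$-span of the $u_i$, and let $j\le h$ be its dimension.

There are $O(\sigma^{h+2-j})$ subspaces of $U$ of dimension $j+1$ containing $V$. Any one that is not spanned by its points of $T_0$ contains $O(\sigma^{j-1})$ of them. So for almost all $v\in T_0$, the space $V+\K v$ is spanned by points of $T_0$. These points span $y$ over $\F$, so they also span $y'$. If $y'\notin\F V$, then almost all of $T$ lies in $\F V+\F y'$, contrary to (\ref{c:span}). So $\F V$ contains both $y$ and $y'$.

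Since $V$ projects injectively to $\F^3$, it follows that $h=j=3$, that $\F V$ has dimension three, and that $V$ projects onto a one-dimensional $\F$-subspace. There is only one such $V$, since two of them would span $U$ and make almost all of $R$ collinear.

The map $(u_1,u_2,u_3)\mapsto\sum_i\omega_iu_i$ from $U^3$ to $\F^5$ has a non-zero kernel, by comparing dimensions. Adding a member of the kernel gives another expression for $y$, so the kernel lies in $V^3$. But the map is a bijection from $V^3$ to $\F V$. This contradiction completes the proof.
\end{proof}

\begin{lemma}\label{lem:stab}
If $R\subseteq\PG(2,\F)$ has $\Omega(q^{5/3})$ points and $q$ is large, then $R$ is a stabilizer for $\F$.
\end{lemma}

\begin{proof}
We check the three cases of the Stabilizer Theorem. In case (i), the position of $x$ is determined by two secants through it. Case (ii) is Lemma~\ref{lem:coext}. In case (iii), the first two cases allow us to assume that the two representations consist of $R_f$, the point $y=(0,1)$, and a point $x$ equal to $(z,\alpha)$ or $(z,\alpha')$ respectively. Here $f$ is not linear and $z\notin R$. By Lemma~\ref{lem:lift}(ii), some subset of $R$ spans $x$ but not $y$ in $M$. Its span contains both versions of $x$, so $\alpha=\alpha'$.
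\end{proof}

\section{Unique representability} \label{sec:unique}

We prove unique representability by looking at a single pencil of lines. We normalize cross-ratios so that $(\infty,x,y,(1-\lambda)x+\lambda y)$ has cross-ratio $\lambda$. A permutation of $\PG(1,\F)$ is \defn{semilinear} if it is a projectivity composed with a field automorphism.

The next lemma is an approximate form of the theorems of von Staudt and Hua. It uses the linearity test of Blum, Luby, and Rubinfeld \cite{BLR}: if $\phi_1(x)+\phi_2(y)=\phi_3(x+y)$ for almost all $x,y\in\F$, then $\phi_3$ agrees at almost all points with an additive map plus a constant. Translating by a suitable pair $(x,y)$ reduces this to the usual case $\phi_1=\phi_2=\phi_3$.

\begin{lemma}\label{lem:hua}
Let $\pi$ be a permutation of $\PG(1,\F)$, and let $\lambda,\lambda'\in\F\setminus\{0,1\}$. If $\pi$ takes almost all quadruples with cross-ratio $\lambda$ to quadruples with cross-ratio $\lambda'$, then $\pi$ agrees with a semilinear map at almost all points.
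\end{lemma}

\begin{proof}
For almost all $t$, if we give $t$ and $\pi(t)$ the coordinate $\infty$, then
\[ \pi((1-\lambda)x+\lambda y)=(1-\lambda')\pi(x)+\lambda'\pi(y) \]
for almost all $x,y$. So $\pi$ agrees with an additive map plus a constant on a set $A_t$ of almost all points. Choose $t,t'$ with $t'\in A_t$ and $t\in A_{t'}$. Choose coordinates in the domain and the range with $t=\pi(t)=\infty$ and $t'=\pi(t')=0$. There are now additive maps $\alpha,\beta$ with $\pi(x)=\alpha(x)=1/\beta(1/x)$ for almost all $x$.

Apply $\beta$ to Hua's identity $1/x-1/(x+y)=1/(x+x^2/y)$. We obtain $\alpha(x^2/y)=\alpha(x)^2/\alpha(y)$ for almost all $x,y$. Thus, for almost all $x$, the equation $\alpha(x^2z)=\alpha(x)^2\beta(z)$ holds for almost all $z$, and hence for all $z$ by additivity.

Comparing two values of $x$ gives at least $(\frac12-o(1))q$ elements $u$ for which there is a scalar $\theta(u)$ with $\alpha(uz)=\theta(u)\alpha(z)$ for all $z$. The elements with this property form a subfield, which must be $\F$. So $\theta$ is an automorphism and $\alpha(u)=\theta(u)\alpha(1)$.
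\end{proof}

Let $R\subseteq\PG(2,\F)$, and let $\varphi:R\to\PG(2,\F)$ be a second representation of the same matroid. For $z\in R$, the map $\varphi$ takes the secants through $z$ to distinct lines through $\varphi(z)$. We extend this arbitrarily to a bijection between the two pencils, and call it the \defn{pencil map} at $z$.

\begin{lemma}\label{lem:pencil}
Suppose that $q$ is large, and that the pencil map at $z$ agrees with a semilinear map on a set of lines containing at least $5q^{3/2}$ points of $R\setminus\{z\}$. Then $\varphi$ is the restriction of a collineation.
\end{lemma}

\begin{proof}
Let $R_1$ be this set of points. After composing with a collineation, we may assume that $z=\varphi(z)=(0,0,1)$, and that $\varphi(v)=(v_1,v_2,g(v))$ for $v\in R_1$. Since $\varphi$ preserves collinearity, $g$ is linear on each line that avoids $z$. By Lemma~\ref{lem:lift}(i), $\varphi$ agrees with a projectivity on $R_1$. Every other point is determined by two secants of $R_1$.
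\end{proof}

We now restate and prove Theorem~\ref{thm:dense}.

\begin{denseagain}
For each $\alpha>0$ and all sufficiently large $q$, every simple rank-$3$ $\F$-representable matroid with at least $\alpha q^2$ elements is an anchor.
\end{denseagain}

\begin{proof}
Let $R\subseteq\PG(2,\F)$ have at least $\alpha q^2$ points. By Lemma~\ref{lem:stab}, it is enough to show that each representation $\varphi$ of $R$ is the restriction of a collineation.

By convexity, $R$ has $\Omega(q^6)$ collinear quadruples of distinct points. So $\Omega(q^5)$ of them have the same cross-ratio $\lambda$. Partition these into classes according to the cross-ratios of their images. Each of these quadruples is determined by its first three points, so we can apply Lemma~\ref{lem:spread} to sets of them.

Suppose that no class contains a third of the quadruples. Then the classes can be split into two groups, each with $\Omega(q^5)$ members. By Lemma~\ref{lem:spread}, a quadruple of one group and a quadruple of the other are in perspective from some point of $R$. Their images are then also in perspective, so they have the same cross-ratio, a contradiction.

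So one class, with image cross-ratio $\lambda'$, has $\Omega(q^5)$ members. By Lemma~\ref{lem:spread}, there is a point $z\in R$ at which the pencil map takes almost all quadruples with cross-ratio $\lambda$ to quadruples with cross-ratio $\lambda'$. By Lemma~\ref{lem:hua}, this map is semilinear outside a set of $o(q)$ lines. These lines contain $o(q^2)$ points, so Lemma~\ref{lem:pencil} applies.
\end{proof}

For sparse sets, we will know only that the pencil map respects sublines.

\begin{lemma}\label{lem:chains}
Let $\K$ be a proper subfield of $\F$ with $|\K|\to\infty$. If a permutation $\pi$ of $\PG(1,\F)$ takes almost all quadruples that lie on a $\K$-subline to quadruples that lie on a $\K$-subline, then $\pi$ agrees with a semilinear map at almost all points.
\end{lemma}

\begin{proof}
For $\lambda\in\K\setminus\{0,1\}$ and distinct points $a,b,c$, let $d$ be the point for which $(a,b,c,d)$ has cross-ratio $\lambda$. Let $\chi_\lambda(a,b,c)$ be the cross-ratio of the image of this quadruple.

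Choose at random $\lambda$, a triple $a,b,c$, a point $w$ on its subline, a point $b'$ of $\PG(1,\F)$, and a point $c'$ on the subline through $a,w,b'$. Define $d'$ from $a,b',c'$ in the same way as $d$. Give $w$ and $\pi(w)$ the coordinate $\infty$. The sublines through $w$ are then the lines of $\F$, viewed as an affine space over $\K$.

Almost surely $a,b,b'$ span an affine plane. As the two cross-ratios are equal, the lines $bb'$, $cc'$, and $dd'$ almost surely meet at a point $z$ of this plane. Each of the triples
\[ abc,\quad abd,\quad ab'c',\quad ab'd',\quad bb'z,\quad cc'z,\quad dd'z \]
is, together with $w$, a nearly uniform quadruple on a subline. (In each case the ratio of the three points is a fractional linear function of a random element of $\K$.) So their images are almost surely collinear. Also, $\pi(a),\pi(b),\pi(b')$ are almost surely not collinear, since $\K\ne\F$. The images of the two quadruples are then in perspective from $\pi(z)$, and so $\chi_\lambda(a,b,c)=\chi_\lambda(a,b',c')$.

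Repeat this step, starting from $(a,b',c')$. The new point $w'$ is a random point of the subline through $a,w,b'$, so it is nearly uniform given $a,b,c$. The resulting pair $(b'',c'')$ is therefore nearly uniform given $a,b,c$. So $\chi_\lambda$ is almost surely unchanged when its last two arguments are chosen afresh. The same holds with the roles of $a$ and $b$ exchanged. Hence, for some $\lambda$, the function $\chi_\lambda$ is constant on almost all triples, and Lemma~\ref{lem:hua} applies.
\end{proof}

\section{Finding an element to contract} \label{sec:key}

In this section we prove Lemma~\ref{lem:key}.

\begin{keyagain}
There is an $\varepsilon>0$ such that the following holds for all sufficiently large $q$. Let $P$ be an $\F$-representable matroid with a simple rank-$3$ minor $N$ such that $|E(N)|\ge(1-\varepsilon)q^2$ and $E(N)$ is independent in $P$. Then, for some $e\in E(N)$, the matroid $P/e$ has an anchor as a minor, and this anchor has at most one element outside $E(N)$.
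\end{keyagain}

\begin{proof}
Suppose not. Then there is a sequence of counterexamples with $q\to\infty$ and $|E(N)|=(1-o(1))q^2$. We may assume that $N=P/C$, where $C$ is independent. Represent $P$ so that the columns of $C$ are unit vectors. Three rows represent $N$ as a subset of $\PG(2,\F)$, and the row of each $c\in C$ gives a function $f_c$ on $N$. Since $E(N)$ is independent in $P$, the functions $f_c$ and the linear forms together span all functions on $N$.

Fix any $c$ for which $f_c$ is not linear, and let $S=N_{f_c}$. Then $P/(C\setminus\{c\})$ is represented by $S$ together with the point $c=(0,1)$. For a line $L$ of $\PG(2,\F)$, let $Y_L$ be the set of points of $S$ that lie over $L$. This set is contained in a plane through $c$.

\setcounter{claim}{0}
\begin{claim}\label{c:sparse}
Each point of $S$ is on $o(q^2)$ secants, each plane contains $o(q^2)$ points of $S$, and $S$ has $o(q^5)$ collinear triples.
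\end{claim}

If $e\in S$ is on $\Omega(q^2)$ secants, then the simplification of $S/e$ is an anchor by Theorem~\ref{thm:dense}, a contradiction. The second statement follows by taking $e$ off the plane, which is possible because $f_c$ is not linear. The third follows from Lemma~\ref{lem:triples}.
\medskip

Each secant of $S$ is a secant of exactly one set $Y_L$. So, by (\ref{c:sparse}), almost all of the sets $Y_L$ satisfy the hypotheses of Lemma~\ref{lem:type}. Let $\K_L$ be the type of $Y_L$. A set of type $\F$ has $\Omega(q^3)$ collinear triples, so $\K_L=\F$ for only $o(q^2)$ lines.

\begin{claim}\label{c:baer}
$|\K_L|=\sqrt q$ for almost all $L$.
\end{claim}

Otherwise, $|\K_L|\le q^{1/3}$ for $\Omega(q^2)$ lines. The orders of these fields are powers of $p$ that tend to infinity, so the reciprocals of the distinct orders have sum $o(1)$. Hence there is a field $\K$ among them for which the set $\mathcal L$ of lines with $\K_L=\K$ satisfies $|\mathcal L||\K|/q^2\to\infty$.

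For $L\in\mathcal L$, take the triples on those secants of $Y_L$ that are within $o(|\K|)$ points of a $\K$-subline. There are $(1-o(1))q^2|\K|$ of them for each $L$. Their images in $N$ form a set $\cT$ with $|\cT|/q^4\to\infty$.

If $|\K_L|\le q^{1/3}$, then almost all points of $Y_L$ are on at least $\frac12q^{2/3}$ secants of $Y_L$. So there are $\Omega(q^2)$ points $e\in E(N)$ that have this property for $\Omega(q)$ lines $L$. We choose such a point $e$ that also satisfies the conclusion of Lemma~\ref{lem:spread} for $\cT$.

Let $R$ be the projection of $S\cup\{c\}$ from $e$. The pencil at $c$ in $R$ is naturally the pencil at $e$ in $N$. By the choice of $e$, it has $\Omega(q)$ lines that each contain at least $\frac12q^{2/3}$ points of $R$. In particular, $R$ is a stabilizer by Lemma~\ref{lem:stab}.

Let $\varphi$ be any representation of $R$, and let $\pi$ be its pencil map at $c$. If $L\in\mathcal L$ avoids $e$, as almost all do, then $Y_L$ projects isomorphically into $R$, and its points are on distinct lines through $c$. The secants of $\varphi(Y_L)$ have the same sizes as those of $Y_L$. So Lemma~\ref{lem:type} applies to $\varphi(Y_L)$, and its type has order $(1+o(1))|\K|$ and is therefore $\K$.

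Consequently, almost every triple in $\cT$ comes from a secant with the following property: apart from $o(|\K|)$ points, none of them in the triple, it lies on a $\K$-subline both in $R$ and in $\varphi(R)$. It also contains almost all points of the subline in $R$. We now project from $c$. Since $\cT$ gives a nearly uniform triple of lines, $\pi$ satisfies the hypothesis of Lemma~\ref{lem:chains}.

So $\pi$ is semilinear on almost all lines through $c$, and these contain $\Omega(q^{5/3})$ points of $R$. By Lemma~\ref{lem:pencil}, $\varphi$ is the restriction of a collineation. Thus $R$ is an anchor. It is a minor of $P/e$ on a subset of $E(N)\cup\{c\}$, and this contradiction proves (\ref{c:baer}).
\medskip

From now on, $\K$ is the subfield of order $\sqrt q$. By (\ref{c:baer}), $S$ has type $\K$. We will use the fact that each five-dimensional $\K$-subspace of $\F^3$ has the form $\{v:\ell(v)\in\K\}$ for a non-zero linear form $\ell$.

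\begin{claim}\label{c:exact}
There is a five-dimensional $\K$-subspace $U_c$ of $\F^4$ in which every point of $S$ is represented. It projects bijectively onto $\{v\in\F^3:\ell_c(v)\in\K\}$ for some linear form $\ell_c$. For almost all $e,e'\in S$, it meets $\F e+\F e'$ in dimension two.
\end{claim}

By (\ref{c:sparse}) and Lemma~\ref{lem:planes}, a random triple $u,v,w$ almost surely spans a plane with $(1+o(1))q$ points of $S$. Almost all of the lines joining $u$ to $\Gamma(v,w)$ have $(1+o(1))\sqrt q$ points of $S$. So almost all points of $S$ in the plane project from $u$ into $\Gamma(v,w)$. The same holds at the other two vertices, so the triple is coherent. Lemma~\ref{lem:linear} now gives a five-dimensional space $U_c$ that represents almost all points of $S$ and satisfies the last assertion.

A four-dimensional $\K$-space represents only $O(q^{3/2})$ points, so $U_c$ projects injectively to $\F^3$. Suppose that some $e\in S$ is not represented in $U_c$. Then $U_c$ maps bijectively onto a subspace $\{v:\ell(v)\in\K\}$ of $\F^4/\F e$. Distinct one-dimensional $\K$-subspaces of this space on which $\ell\ne0$ give distinct points, and there are only $O(q^{3/2})$ others. So $e$ is on $(1-o(1))q^2$ secants, contrary to (\ref{c:sparse}). This proves (\ref{c:exact}).
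\medskip

Thus $(v,f_c(v))\in U_c$ whenever $v$ represents a point of $N$ and $\ell_c(v)=1$. In particular, off the line $\ell_c=0$, the function $f_c$ is given by a $\K$-linear map from $\{v:\ell_c(v)\in\K\}$ to $\F$. These maps form a five-dimensional space over $\F$ that includes the linear forms, and the resulting space of functions depends only on the line $\ell_c=0$.

All of this holds for every $c$ with $f_c$ non-linear. The functions $f_c$ and the linear forms span all functions on $N$, so there are $c,c'\in C$ for which $\ell_c$ and $\ell_{c'}$ are not proportional. For a point $v$ on neither line, let $\rho(v)$ be the class of $\ell_{c'}(v)/\ell_c(v)$ in $\F^*/\K^*$. Each class is taken by $O(q^{3/2})$ points.

Choose $e,e'\in E(N)$ with $\rho(e)\ne\rho(e')$ that satisfy the last assertion of (\ref{c:exact}) for both $c$ and $c'$. The image of $U_c$ in $\F^4/(\F e+\F e')$ has dimension three over $\K$, so it contains at most one one-dimensional $\F$-subspace. Hence, for all but $O(q^{3/2})$ points $v$, the space $U_c$ meets the $\F$-span of $e,e',v$ in dimension three. Let $W$ be the set of points $v$ of $N$ off the line $ee'$ that have this property for both $c$ and $c'$, and for which $\rho(v)$ is defined and differs from $\rho(e)$ and $\rho(e')$. Then $|W|=(1-o(1))q^2$.

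Suppose that distinct points $v,w\in W$ are parallel in $P/((C\setminus\{c,c'\})\cup\{e,e'\})$. Then there is a relation $w=\alpha e+\beta e'+\gamma v$ that is satisfied by both $f_c$ and $f_{c'}$. We have $\gamma\ne0$, and $\alpha$ and $\beta$ are not both zero. If we scale the four vectors so that $\ell_c=1$ on each, then their lifts are in $U_c$, and so the three coefficients are in $\K$. The same is true if we scale them so that $\ell_{c'}=1$. Therefore, each of $e,e',v$ that has a non-zero coefficient has the same value of $\rho$ as $w$. But $\rho(e),\rho(e'),\rho(v)$ are distinct.

So $W$ is the ground set of a simple rank-$3$ minor of $P/e$. By Theorem~\ref{thm:dense} this minor is an anchor, a contradiction.
\end{proof}

\section{Excluded minors} \label{sec:excluded}

In this section we prove Theorem~\ref{thm:general}. We need two known results. The first rests on the detachable pairs theorem of Brettell, Whittle, and Williams \cite{BWW}. A stabilizer $N$ is \defn{strong} if each of its representations extends to each $3$-connected $\F$-representable matroid with an $N$-minor. Anchors are strong, by unique representability.

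\begin{theorem}[Brettell, Clark, Oxley, Semple, Whittle, {\cite[Corollary 7.3]{BCOSW}}]\label{thm:pair}
Let $M_0$ be an excluded minor for $\F$ with a minor $N$ that is a non-binary $3$-connected strong stabilizer for $\F$. If $|E(M_0)|\ge|E(N)|+10$, then there is a matroid $M$, obtained from $M_0$ by $\Delta$-$Y$ exchanges, $Y$-$\Delta$ exchanges, and duality, with elements $x,y$ such that $M\del x,y$ is $3$-connected and has an $N$- or $N^*$-minor.
\end{theorem}

The matroid $M$ is again an excluded minor for $\F$ \cite{OSV}, and so it is $3$-connected. A matroid is \defn{stable} if it is connected and is not a $2$-sum of two non-binary matroids. We use the next lemma in the form given in \cite[Section 6]{GK}.

\begin{lemma}[Geelen, Gerards, Whittle, \cite{GGW}]\label{lem:companion}
Let $M$ be a matroid with elements $x,y$ such that $M\del x,y$ has a uniquely representable stabilizer for $\F$ as a minor.
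\begin{enumerate}[(i)]
\item If $\{x,y\}$ is coindependent, $M\del x,y$ is stable, and $M\del x$ and $M\del y$ are $\F$-representable, then there is an $\F$-representable matroid $M'$ with $M'\del x=M\del x$ and $M'\del y=M\del y$.
\item If $M$ is $\F$-representable, $M\del x$ and $M\del y$ are stable, and $M\del x,y$ is connected, then $M$ is the only such matroid $M'$.
\end{enumerate}
\end{lemma}

For a basis $B$ of a matroid $P$ and a set $J\subseteq E(P)$, we write $P[J]$ for the minor obtained by contracting $B\setminus J$ and deleting the other elements outside $J$. For $a\in B$, we write $C^*_a$ for its fundamental cocircuit.

\begin{lemma}\label{lem:reduce}
Let $P$ be a connected $\F$-representable matroid with a basis $B$, distinct elements $a,b\in B$, and a $3$-connected minor $H$ with at least four elements. Suppose that no side $Z$ of a $2$-separation with $|Z\cap E(H)|\le1$ contains $\{a,b\}$, $C^*_a$, or $C^*_b$. Then there is a set $J$ containing $a$ and $b$ such that $P[J]$ is $3$-connected and has an $H$-minor.
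\end{lemma}

\begin{proof}
We use induction on $|E(P)|$. We may assume that $P$ has a $2$-separation, and one of its sides $Z$ has $|Z\cap E(H)|\le1$. In a standard representation with respect to $B$, one of the two submatrices joining $Z$ to its complement is zero and the other has rank one. So the edges of the fundamental graph that leave $Z$ form a complete bipartite graph. Choose $z\in Z$ incident with such an edge. By hypothesis, if $Z$ contains $a$ or $b$, then it contains only one of them and we can take that one as $z$.

The matroid $P'=P[(E(P)\setminus Z)\cup\{z\}]$ is one part of the corresponding $2$-sum, with basepoint $z$. It is connected, and it has $H$ as a minor once we relabel any element of $E(H)\cap Z$ as $z$.

Suppose that a set $Z'$ violates the hypothesis in $P'$. If $z\in Z'$, then $Z'\cup Z$ violates it in $P$. If $z\notin Z'$, then $Z'$ does, because an element outside $Z$ has a neighbour in $Z$ only if it is adjacent to $z$. So $P'$ satisfies the hypothesis, and induction applies.
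\end{proof}

We can now prove Theorem~\ref{thm:general}, and with it Theorem~\ref{thm:main}.

\begin{generalagain}
There are constants $\varepsilon>0$ and $q_0$ such that, if $q\ge q_0$, then no excluded minor for $\F$ has a simple rank-$3$ minor with at least $(1-\varepsilon)q^2$ elements.
\end{generalagain}

\begin{proof}
Let $\varepsilon<\frac12$ be at most half of the constant in Lemma~\ref{lem:key}, and let $q$ be large. Suppose that some excluded minor has such a minor, and let $N$ be obtained from it by deleting ten elements. Then $N$ is $\F$-representable, and it is an anchor by Theorem~\ref{thm:dense}. By Theorem~\ref{thm:pair}, there is an excluded minor $M$ with elements $x,y$ such that $P=M\del x,y$ is $3$-connected and has $N$ or $N^*$ as a minor.

By Lemma~\ref{lem:companion}(i), there is an $\F$-representable matroid $M'$ with $M'\del x=M\del x$ and $M'\del y=M\del y$. The matroids $M$, $M'$, and $P$ have the same rank, and $M\ne M'$. Let $X$ be a basis of exactly one of $M$ and $M'$. It contains $x$ and $y$, and $X\setminus\{x,y\}$ extends to a basis $B=(X\setminus\{x,y\})\cup\{a,b\}$ of $P$. For $e\in E(P)$, let $P\circ e$ denote $P/e$ if $e\in B$, and $P\del e$ otherwise.

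Call a set $Z\subseteq E(P)$ \defn{small} if $\lambda_P(Z)\le2$ and $|Z\cap E(N)|\le q+1$. Whenever $\lambda_P(Z)\le2$, either $Z$ or its complement meets $E(N)$ in a collinear subset of $N$, and so is small.

\setcounter{claim}{0}
\begin{claim}\label{c:union}
If two small sets have at least two common elements, then their union is small.
\end{claim}

Since $P$ is $3$-connected, their intersection has connectivity two. By submodularity, their union has connectivity at most two. Its complement contains more than $q+1$ elements of $N$, so it is the union that is small. This proves (\ref{c:union}).
\medskip

Let $W$ be the set of elements of $E(N)\setminus\{a,b\}$ that are in no small set containing $\{a,b\}$, $C^*_a$, or $C^*_b$. Each of these three sets has at least two elements. So, by (\ref{c:union}), $|W|\ge|E(N)|-3(q+1)-2\ge(1-2\varepsilon)q^2$.

\begin{claim}\label{c:robust}
For some $e\in W$, the matroid $P\circ e$ has a minor $H$ such that $H$ or $H^*$ is an anchor and $|E(H)\setminus E(N)|\le1$.
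\end{claim}

This statement is unchanged if we replace $P$ by its dual and $B$ by its complement. So, for this claim, we may assume that $N$ is a minor of $P$. If some $e\in W$ is not in $B$, then we take $H=N\del e$, which is an anchor by Theorem~\ref{thm:dense}. Otherwise, $W$ is independent in $P$, and Lemma~\ref{lem:key} applies to $N|W$. This proves (\ref{c:robust}).
\medskip

The matroid $P\circ e$ is connected. Let $Z$ be a side of one of its $2$-separations with $|Z\cap E(H)|\le1$. Then $\lambda_P(Z\cup\{e\})\le2$, and more than $q+1$ elements of $N$ are outside $Z\cup\{e\}$. So this set is small. As $e\in W$, it contains none of $\{a,b\}$, $C^*_a$, and $C^*_b$. Passing from $P$ to $P\circ e$ removes at most the element $e$ from each of these fundamental cocircuits. So Lemma~\ref{lem:reduce} applies to $P\circ e$. It gives a set $J$ with $a,b\in J$ and $e\notin J$ such that $P[J]$ is $3$-connected and has an $H$-minor.

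Let $M_1=M[J\cup\{x,y\}]$ and $M_1'=M'[J\cup\{x,y\}]$, both taken with respect to $B$. We have contracted only elements of $X$, and deleted only elements outside $X$. So $X\cap E(M_1)$ is a basis of exactly one of these two matroids, and $M_1\ne M_1'$.

On the other hand, $M_1$ is a proper minor of $M$, so it is $\F$-representable. Neither $x$ nor $y$ is a loop of $M_1$, since $X\setminus\{x\}$ and $X\setminus\{y\}$ are independent in $M$. Thus each of $M_1\del x$ and $M_1\del y$ is obtained from the $3$-connected matroid $P[J]$ by adding an element that is neither a loop nor a coloop, and so each is stable. The matroid $H$ is a uniquely representable stabilizer, since this property is preserved by duality. By Lemma~\ref{lem:companion}(ii), $M_1=M_1'$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AGL} J. C. Art\'es, B. Gr\"unbaum, J. Llibre, On the number of invariant straight lines for polynomial differential systems, Pacific J. Math. 184 (1998), 207--230.

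\bibitem{Blokhuis} A. Blokhuis, On the size of a blocking set in $\PG(2,p)$, Combinatorica 14 (1994), 111--114.

\bibitem{BLR} M. Blum, M. Luby, R. Rubinfeld, Self-testing/correcting with applications to numerical problems, J. Comput. System Sci. 47 (1993), 549--595.

\bibitem{BCOSW} N. Brettell, B. Clark, J. Oxley, C. Semple, G. Whittle, Excluded minors are almost fragile, J. Combin. Theory Ser. B 140 (2020), 263--322.

\bibitem{BWW} N. Brettell, G. Whittle, A. Williams, $N$-detachable pairs in $3$-connected matroids III: the theorem, arXiv:1804.06588.

\bibitem{GGK} J. Geelen, A. M. H. Gerards, A. Kapoor, The excluded minors for GF(4)-representable matroids, J. Combin. Theory Ser. B 79 (2000), 247--299.

\bibitem{GGW} J. Geelen, B. Gerards, G. Whittle, On Rota's conjecture and excluded minors containing large projective geometries, J. Combin. Theory Ser. B 96 (2006), 405--425.

\bibitem{GK} J. Geelen, R. Kapadia, Representation of matroids with a modular plane, arXiv:1304.6448.

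\bibitem{GW} J. Geelen, G. Whittle, The projective plane is a stabilizer, J. Combin. Theory Ser. B 100 (2010), 128--131.

\bibitem{Kingan} S. Kingan (joint work with R. Kingan), On representable matroids with large planes, AMS meeting abstract 1050-05-55, 2009.

\bibitem{Oxley} J. Oxley, Matroid Theory, second edition, Oxford University Press, 2011.

\bibitem{OSV} J. Oxley, C. Semple, D. Vertigan, Generalized $\Delta$-$Y$ exchange and $k$-regular matroids, J. Combin. Theory Ser. B 79 (2000), 1--65.

\bibitem{Sziklai} P. Sziklai, On small blocking sets and their linearity, J. Combin. Theory Ser. A 115 (2008), 1167--1182.

\bibitem{Sziklai2} P. Sziklai, The linearity conjecture, arXiv:2610.30503.

\bibitem{Szonyi} T. Sz\H{o}nyi, Blocking sets in Desarguesian affine and projective planes, Finite Fields Appl. 3 (1997), 187--202.

\bibitem{SW} T. Sz\H{o}nyi, Zs. Weiner, On the stability of small blocking sets, J. Algebraic Combin. 40 (2014), 279--292.

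\bibitem{TV} T. Tao, V. Vu, Additive Combinatorics, Cambridge University Press, 2006.

\bibitem{Whittle} G. Whittle, Stabilizers of classes of representable matroids, J. Combin. Theory Ser. B 77 (1999), 39--72.

\end{thebibliography}

\end{document}
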